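\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\bP{\mathbb P}\def\bT{\mathbb T}\def\bE{\mathbb E}\def\bL{\mathbb L}
\def\cO{\mathcal O}\def\M{\mathcal M}\def\cU{\mathcal U}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\fP{\mathfrak P}
\def\sn{\mathsf n}\def\virt{{\rm virt}}\def\alg{{\rm alg}}
\def\be{\beta}\def\ga{\gamma}\def\ot{\otimes}\def\op{\oplus}
\def\an#1{\langle #1\rangle}

\title{A short proof of Pandharipande--Thomas rationality\\
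for superpositive curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Anderson and Joyce showed that the descendent Pandharipande--Thomas series of a
smooth projective 3-fold in a superpositive curve class is rational, with poles
only at zero and at roots of unity. We give a short proof of this and of its
equivariant and homology-valued refinements. To cross a wall we add a second,
highly twisted section to each pair, and compare the two resulting moduli spaces
by counting dimensions. Localization then gives a linear recurrence. No general
wall-crossing theory is used.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Fix a smooth connected complex projective 3-fold $X$. We reprove the two main
theorems of Anderson--Joyce \cite{AnJo}, stated below as Theorems \ref{thmA}
and \ref{thmB}. All (co)homology has rational coefficients.

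\begin{dfn}
A {\it curve class\/} is an element of $H_2(X,\Z)$, or of the group
$A_1^\alg(X)$ of 1-cycles up to algebraic equivalence. It is {\it effective\/}
if it contains a nonzero effective cycle. The {\it factors\/} of an effective
class $\be$ are the finitely many effective $\ga$ for which $\be-\ga$ is zero or
effective. If $c_1(X)\cdot\ga>0$ for all of them, $\be$ is {\it superpositive}.
\end{dfn}

\begin{dfn}
A {\it pair\/} $(F,s)$ of class $(\be,n)$ consists of a coherent sheaf $F$ of
dimension $\le1$, with cycle class $\be$ and $\chi(F)=n$, and a map
$s:\cO_X\to F$. It is a {\it stable pair\/} if $F$ has no nonzero 0-dimensional
subsheaf and $\Coker s$ has finite support.
\end{dfn}

By \cite{PaTh1}, stable pairs of class $(\be,n)$ form a projective scheme
$P_n(X,\be)$, empty for $n\ll0$, with a virtual class of real dimension
$2c_1(X)\cdot\be$. The universal sheaf $\mathcal F$ gives {\it descendents\/}
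$\tau_k(\eta)=\int_X\eta\cup\ch_{k+2}(\mathcal F)$ for $k\ge0$ and
$\eta\in H^*(X)$. For a product $\tau$ of descendents, put
\[
PT_\be(\tau,q)=\sum_{n\in\Z}q^n\int_{[P_n(X,\be)]_\virt}\tau .
\]
Let $G$ be a linear algebraic group acting on $X$ and fixing all curve classes.
Taking $\eta\in H^*_G(X)$ gives a series $PT^G_\be(\tau,q)$ with coefficients in
$H_G^*(*)$. The following conjecture is due to Pandharipande and
Thomas~\cite{Pand,PaTh2}.

\begin{conj}
\label{conj}
The series $PT_\be(\tau,q)$ and\/ $PT^G_\be(\tau,q)$ are expansions of rational
functions, each of whose poles is zero or a root of unity.
\end{conj}

Rationality was proved by Bridgeland \cite{Brid} and Toda \cite{Toda} for
Calabi--Yau 3-folds, by Pandharipande--Pixton \cite{PaPi1,PaPi2} for toric
3-folds and for certain insertions on complete intersections, and by Pardon
\cite{Pard} for primary insertions in the semi-Fano case. Our first theorem is
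\cite[Th.~1.4]{AnJo}.

\begin{thm}
\label{thmA}
Conjecture\/ {\rm\ref{conj}} is true for every superpositive class $\be$.
\end{thm}

Karpov--Moreira \cite{KaMo2} independently obtained the non-equivariant
statement when $h^{i,0}(X)=0$ for $i>0$. In that case they also proved the
conjectured symmetry under $q\mapsto q^{-1}$. That symmetry is not proved in
\cite{AnJo}, nor here.

The second theorem concerns the virtual classes themselves. Let $\M$ be the
moduli stack of perfect complexes on $X$ \cite{ToVa}. Its connected components
are indexed by $K_0(X)$ modulo algebraic equivalence. So for
$\be\in A_1^\alg(X)$, the complexes $[\cO_X^{\op r}\to F]$ in degrees $-1,0$
with $F$ of class $(\be,n)$ all lie in one component $\M_{r,\be,n}$. We push
$[P_n(X,\be)]_\virt$ forward to $\M_{1,\be,n}$. Adding a fixed complex
identifies any component, up to homotopy, with the component $\M_0$ of zero.
This gives classes $[P_n(X,\be)]^0_\virt\in H_*(\M_0)$.

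Equivariantly the identification depends on the complex added, so the choices
for different $n$ must be coordinated. Direct sum makes the equivariant homology
$H_*^G(\M)$ and its truncations $H_*^{G,\le N}(\M)$, recalled in \S\ref{s21},
into rings. Let $p_G\in H_0^G(\M_{0,0,1})$ be {\it any\/} lift of the class of a
point. For example, take a suitable multiple of the cube of a $G$-linearized
ample class on $X$, and push it forward along $x\mapsto\cO_x$. Then $p_G$ is
invertible in each truncation, as its product with its shift by $[1]$ is
unipotent.

\begin{thm}
\label{thmB}
Let\/ $\be\in A_1^\alg(X)$ be superpositive. Each series below is the expansion
of a rational function with poles only at zero and at roots of unity:
\begin{itemize}
\item[\bf(a)] $\sum_n[P_n(X,\be)]_\virt^0\,q^n,$ with coefficients in
$H_{2c_1(X)\cdot\be}(\M_0);$
\item[\bf(b)] $\sum_np_G^{-n}[P_n(X,\be)]^G_\virt\,q^n,$ with coefficients in
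$H^{G,\le N}_{2c_1(X)\cdot\be}(\M_{1,\be,0}),$ for any $N\ge0$.
\end{itemize}
\end{thm}

This is \cite[Th.~1.5]{AnJo}. Moving (b) from $\M_{1,\be,0}$ to $\M_0$, as is
done there, applies a linear map independent of $n$. The proof runs as follows.
\begin{itemize}
\item[(i)] There is a notion of $c$-semistable pair for $c\in\Q$, which recovers
stable pairs as $c\to\infty$. For fixed $c$ only finitely many $n$ occur, so the
sum $Z_\be(c)$ of the virtual classes over $n$ is finite.
\item[(ii)] At a wall $c$ we add a section $t\in H^0(F\ot L^m)$, with $L$ ample.
This gives two schemes $W^\pm$, proper over a common base. They differ over a
locus which for $m\gg0$ is too small to carry the relevant homology class.
Localizing for the scaling of $t$ expresses the jump of $Z_\be$ at $c$ through
the $Z_{\be-\ga}(c)$. This takes one step, however large the stabilizer groups
on the wall are.
\item[(iii)] Tensoring by $L$ shows that this expression is polynomial along
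$c+\Z$, up to a shift of $n$. By induction $Z_\be(c)$ satisfies a linear
recurrence in $c$, and letting $c\to\infty$ gives rationality.
\end{itemize}

The proof in \cite{AnJo} rests on the second version of Joyce's wall-crossing
theory \cite{Joyc}. The proof in \cite{KaMo2} rests on \cite{Joyc} and on the
K-theoretic theory of \cite{KaMo1}. Step (ii) replaces these theories, so we
need no master spaces, non-abelian localization, vertex algebras, or invariants
counting strictly semistable sheaves. Step (iii) replaces the Ehrhart theory in
both papers. Our main inputs are the GIT construction of moduli of pairs, the
obstruction theory of complexes, Siebert's formula, and virtual localization.

The stability conditions in (i), the induction on $\be$, and the unipotence of
tensoring by $L$ are taken from \cite{AnJo}, and the strategy goes back to
\cite{Brid,Thad,Toda}. The auxiliary pairs which appear in (ii) are those of
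Joyce--Song \cite{JoSo}. The dimension count is modelled on the one used by
Nakajima--Yoshioka \cite{NaYo} for the blow-up equations. It is also related to
Okounkov's large framing vanishing \cite{Okou}, which Smirnov \cite{Smir} used
to prove rationality of the capped vertex. Pulling obstruction theories back to
an affine bundle, as in \S\ref{s23}, is a known device; compare
\cite{KLT,Mizy}. From \cite{AnJo} we use only definitions, and we prove the
statements that overlap with it.

\section{Background material}
\label{s2}

From now on curve classes lie in $A_1^\alg(X)$. The (co)homology of a stack
means that of its topological realization.

\subsection{Equivariant homology of stacks}
\label{s21}

\begin{dfn}
Let $G$ act on a stack $Y$. A map $A\to BG$ from a CW complex gives a bundle
$Y_A\to A$ with fibre $Y$. Put $H_k(Y/A)=H^{-k}(A,\mathcal C)$, where
$\mathcal C$ is the locally constant complex of chains on the fibres. These
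groups are covariant in $Y$ and contravariant in $A$, and they have exterior and
cap products. The equivariant homology of \cite[\S2.7]{AnJo} is
$H_*^G(Y)=H_*(Y/BG)$. Its truncation $H_*^{G,\le N}(Y)$ is the quotient by the
classes which vanish over the $N$-skeleton of $BG$.

Let $T\subset G$ be a maximal torus, let $B=(\bP^j)^{\dim T}\subset BT$ for some
$j$, and put $b=\dim_\C B$. We write
\[
h_k(Y)=H_k(Y/B)=H_{k+2b}(Y_B),
\]
where the second equality is Poincar\'e duality on $B$. The bundle $Y_B\to B$ is
algebraic and Zariski locally trivial.
\end{dfn}

For the non-equivariant results, take $G$ trivial, so that $B$ is a point and
$h_*=H_*$. In general the next lemma lets us work in $h_*$.

\begin{lem}
\label{lemB}
Given $N,$ for $j\gg0$ any class in $H_*^G(Y)$ which vanishes in $h_*(Y)$ also
vanishes in $H_*^{G,\le N}(Y)$. In particular $H^N_G(*)\to H^N(B)$ is injective.
\end{lem}

\begin{proof}
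Let $A$ be the $N$-skeleton of $BG$, and $A'\to A$ the pullback of $BT\to BG$.
After passing to maximal compact subgroups, its fibre is a closed manifold with
nonzero Euler characteristic. Integrating along the fibres against the vertical
Euler class shows that $H_*(Y/A)\to H_*(Y/A')$ is injective. As $A'$ is
finite-dimensional, $A'\to BT$ factors up to homotopy through $B$ for $j\gg0$.
\end{proof}

We will also use the following standard fact about products.
\begin{itemize}
\item[$(*)$] If $r$ open sets cover a space, then any product of $r$ classes
which vanish over each of these sets is zero.
\end{itemize}

\subsection{The moduli stack of complexes}
\label{s22}

Fix a $T$-fixed point $x\in X$. Fix a very ample line bundle $L$ which is a
square, and linearize it so that $T$ acts trivially on $L|_x$. Write
$d_\ga=c_1(L)\cdot\ga$, which is even, and $d_F=d_\ga$ if $F$ has cycle class
$\ga$. In the ring $h_*(\M)$, the class $p=[\cO_x]$ is a unit with inverse
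$[\cO_x[1]]$. Put
\[
\cH_\be=\bigoplus\nolimits_{n\in\Z}h_{2c_1(X)\cdot\be}(\M_{1,\be,n}).
\]
Multiplication by $p$ raises $n$ by one. Let $\sn$ be the operator which
multiplies the $n^{\rm th}$ summand by $n$.

Let $\cU$ be the universal complex on $X\times\M$. For families $A,A'$ of
complexes on $X$, we write $\an{A,A'}$ for the K-theory class of $R\Hom_X(A,A')$
on the base. Serre duality reads $\an{A,A'}^\vee=-\an{A',A\ot K_X}$.

\begin{lem}
\label{lemunip}
Let\/ $u$ be the self-map $(A,A')\mapsto(A,(A'\ot L^{-1})\op\cO_x^{\op d_\ga})$
of\/ $\M_{1,\be,0}\times\M_{0,\ga,n}$. Then $(u_*-1)^k=0$ on $h_i,$ for some $k$
depending only on $i$ and\/~$b$.
\end{lem}

\begin{proof}
By the Serre spectral sequence over $B$, it is enough to treat ordinary
homology. There $u$ is identified with $1\times\theta$ on $\M_0\times\M_0$,
where $\theta=-\ot L^{-1}$.

Four general sections of $L$ have no common zero, so their Koszul complex is
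acyclic. Scaling its differential to zero gives a homotopy from the constant map
to $\bigoplus_{r=0}^4(\theta^r[r])^{\op\binom4r}$. On primitive homology
classes, direct sum of maps induces addition and $[1]$ induces $-1$. So
$(1-\theta_*)^4=0$ on primitive classes.

The rational homology of a connected homotopy associative H-space is generated
by primitive classes \cite[App.]{MiMo}. Thus $H_i(\M_0\times\M_0)$ is spanned by
products of at most $i$ of them. As $u_*$ is a ring homomorphism,
$(u_*-1)^{3i+1}$ kills such products.
\end{proof}

\subsection{Virtual classes and localization}
\label{s23}

Put $\bT=T\times\C^*$. Let $\zeta$ be the standard character of $\C^*$, and
$z=c_1(\zeta)$. A {\it $\bT$-scheme\/} will mean a quasi-projective scheme with
a $\bT$-action and a linearized ample line bundle.

\begin{dfn}
Let $Y$ be a $\bT$-scheme and $\xi\in K^0_\bT(Y)$. Embed $Y$ equivariantly as a
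closed subscheme of a smooth $\bT$-scheme $A$, and use the Segre class to define
\[
[Y,\xi]=\bigl\{c(T_A-\xi)\cap s(Y,A)\bigr\}_{\rank\xi}.
\]
This is independent of $A$ \cite[Ex.~4.2.6]{Fult}, and commutes with restriction
to open subsets. We view it in the $\C^*$-equivariant Borel--Moore homology of
$Y_B$, as in \cite{EdGr}.
\end{dfn}

We use two results about a scheme $Y$ with an equivariant perfect obstruction
theory whose virtual tangent class is $\xi$. Siebert \cite[Th.~4.6]{Sieb} shows
that $[Y]_\virt=[Y,\xi]$; the equivariant case follows by applying this to the
finite-dimensional Borel constructions. Graber--Pandharipande \cite{GrPa} show
that the $\C^*$-fixed locus $\iota:Y^{\C^*}\to Y$ has a perfect obstruction
theory with virtual tangent class the fixed part $\xi^{\rm fix}$, and that after
inverting $z$,
\begin{equation}
\label{eqloc}
[Y,\xi]=\iota_*\frac{[Y^{\C^*},\xi^{\rm fix}]}{e(\xi^{\rm mov})}.
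\end{equation}

An {\it obstruction theory\/} on an Artin stack $\fP$ will mean a map
$\bE\to\bL_\fP$, with $\bE$ perfect of amplitude $[-1,1]$, whose cone has
cohomology only in degrees $\le-2$.

\begin{prop}
\label{proploc}
Let\/ $\fP$ have a $T$-equivariant obstruction theory $\bE$. Let\/ $Y$ be a
$\bT$-scheme and\/ $f:Y\to\fP$ a smooth equivariant map, with $\C^*$ acting
trivially on $\fP$. Then \eqref{eqloc} holds for $\xi=f^*\bE^\vee+T_f$.
\end{prop}

\begin{proof}
Suppose first that $Y$ is affine. Then $\Omega_f$ is projective among
equivariant sheaves, so a map from $\Omega_f[-1]$ to a complex is the same as a
map from $\Omega_f$ to its first cohomology sheaf. Hence the connecting map
$\Omega_f[-1]\to f^*\bL_\fP$ lifts to $f^*\bE$. The cone $\bE'$ of the lift maps
to $\bL_Y$, with the same cone as $f^*\bE\to f^*\bL_\fP$. In particular $\bE'$
has no cohomology in degree $1$. So it is a perfect obstruction theory with
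virtual tangent class $\xi$, and \eqref{eqloc} holds.

In general we use Jouanolou's trick. Take an equivariant projective closure of
$Y$. The forms of large degree vanishing on its boundary give an equivariant
immersion $Y\to\bP$ in a projective space, which is an affine morphism. The
complement of the incidence divisor in $\bP\times\bP^\vee$ is affine, and is a
torsor over $\bP$ under a vector bundle. Let $\varpi:Y'\to Y$ be its pullback.
Then $Y'$ is affine, so \eqref{eqloc} holds for $(Y',\xi+T_\varpi)$.

Segre classes commute with flat pullback, so $[Y',\xi+T_\varpi]=\varpi^*[Y,\xi]$,
and likewise on the fixed loci. Also $\varpi^{-1}(Y^{\C^*})$ is the total space
of $T_\varpi^{\rm mov}$ over $Y'^{\,\C^*}$, and pushing forward along its zero
section cancels the factor $1/e(T_\varpi^{\rm mov})$. So the formula for $Y'$ is
the pullback of \eqref{eqloc}. As $\varpi$ is a bundle of affine spaces,
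$\varpi^*$ is an isomorphism.
\end{proof}

\subsection{Semistable pairs}
\label{s24}

Fix $D\ge1$ and put $a=D!$. All sheaves $F$ below have dimension $\le1$ and
$d_F\le D$. Write $\mu(F)=\chi(F)/d_F$ for the slope, and
$\chi_c(F)=\chi(F)-c\,d_F$.

\begin{dfn}
Let $c\in\Q$. A pair $(F,s)$ with $Q=\Coker s$ is {\it $c$-semistable\/} if
$\chi_c\le0$ on all subsheaves of $F$, and $\chi_c\ge0$ on all quotients of $Q$.
Write $\fP^c_{\be,n}$ for the stack of such pairs of class $(\be,n)$.
\end{dfn}

The first condition forces $F$ to be pure. A pair $(F,0)$ is $c$-semistable
exactly when $F$ is zero or semistable of slope $c$. We quote the following from
geometric invariant theory.

\begin{thm}[\cite{LePo,Simp,Wand}]
\label{thmGIT}
We have $\fP^c_{\be,n}=[R/\Gamma],$ where $\Gamma$ is a general linear group and
$R$ is a quasi-projective scheme with a projective good quotient\/ $R\to S$.
\end{thm}

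To match this with the references, put $\delta=c\,d_\be-n$. If $\delta<0$ the
stack is empty. If $\delta>0$, our definition says that $s\ne0$, that $F$ is
pure, and that
\[
(\chi(F')+\epsilon\delta)/d_{F'}\le(n+\delta)/d_\be
\quad\text{for all }0\ne F'\subset F,
\]
where $\epsilon=1$ if $s$ factors through $F'$ and $\epsilon=0$ otherwise. This
is the $\delta$-semistability of \cite{LePo,Wand}. If $\delta=0$, then $F$ is
semistable and $s$ is arbitrary. The stack is then affine over the stack of
semistable sheaves. Since scalars contract $s$ to zero, $S$ is Simpson's moduli
space \cite{Simp}. All these constructions use Quot schemes defined by $L$, so
they are $T$-equivariant, and $S$ has a $T$-linearized ample line bundle.

All slopes lie in $\frac1a\Z$. For $c\in\frac1a\Z$ put
$P^{c\pm}_{\be,n}=\fP^{c\pm1/(2a)}_{\be,n}$. These are open in $\fP^c_{\be,n}$:
the condition for $P^{c-}_{\be,n}$ is that $F$ has no subsheaf of slope $c$, and
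for $P^{c+}_{\be,n}$ that $Q$ has no quotient of slope $c$. In both cases
$\Hom(Q,F)=0$, so the pairs have no nontrivial automorphisms. By Theorem
\ref{thmGIT}, $P^{c\pm}_{\be,n}$ are projective schemes.

\begin{lem}
\label{lembound}
There is an integer $C>0$ with the following properties.
\begin{itemize}
\item[\bf(a)] Let\/ $E$ be a semistable $1$-dimensional sheaf. If\/
$\mu(E)\ge C$ then $H^1(E)=H^1(E\ot K_X)=0$. If\/ $\mu(E)<-C$ then $H^0(E)=0$.
\item[\bf(b)] If\/ $c\ge C$ and\/ $(F,s)\in\fP^c_{\be,n},$ then
$-CD\le n\le cD,$ and\/ $H^1(Q\ot K_X)=0,$ and\/ $H^1(F\ot L^m)=0$ for
$m\ge2C$.
\item[\bf(c)] If\/ $c>\max(C,n+CD)$ then $\fP^c_{\be,n}=P_n(X,\be)$.
\end{itemize}
\end{lem}

\begin{proof}
Semistable sheaves of degree $\le D$ and slope in $[0,1)$ form a bounded family
\cite{Simp}, and tensoring by $L$ adds $1$ to the slope. So (a) follows from
Serre vanishing and duality.

Let $(F,s)$ be a stable pair, or be $c$-semistable with $c\ge C$. The last
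Harder--Narasimhan quotient of $F$ either receives a nonzero section from $s$,
or is a quotient of $Q$. In both cases its slope is $\ge-C$. Hence every
Harder--Narasimhan factor of $F$ has slope $\ge-C$, and every quotient of $F$
has $\chi\ge-CD$. The 1-dimensional Harder--Narasimhan factors of $Q$ have slope
$\ge c$. Now (b) follows from (a) and $\chi_c(F)\le0$.

For (c), the bound on quotients shows that all subsheaves of $F$ have
$\chi\le n+CD<c$. So stable pairs are $c$-semistable. Conversely, let $(F,s)$ be
$c$-semistable. The bound for the stable pair $(\operatorname{Im}s,s)$ gives
$c\,d_Q\le\chi(Q)\le n+CD<c$, so $d_Q=0$.
\end{proof}

\subsection{Obstruction theories for pairs}
\label{s25}

In this section $\be$ is zero or superpositive. Superpositivity is used only in
the next lemma.

\begin{lem}
\label{lempos}
If\/ $(F,s)\in\fP^c_{\be,n}$ then $\Hom(Q,F\ot K_X)=0$.
\end{lem}

\begin{proof}
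Let $E$ be the image of a nonzero map. It is a quotient of $Q$, so
$\chi_c(E)\ge0$. As $E\ot K_X^{-1}\subset F$, its cycle class $\ga$ is a factor
of $\be$, and
$0\ge\chi_c(E\ot K_X^{-1})=\chi_c(E)+c_1(X)\cdot\ga>0$, a contradiction.
\end{proof}

Let $I=[\cO_X\to F]$, in degrees $0,1$. We map pairs to $\M$ by
$(F,s)\mapsto I[1]$. The next proof compares deformations of $(F,s)$ and of $I$.
This is \cite[Th.~2.7]{PaTh1} for stable pairs, and a version for large slopes
is stated in \cite[\S2.11]{AnJo}.

\begin{prop}
\label{propobs}
For $c\ge C,$ the stack\/ $\fP^c_{\be,n}$ has a $T$-equivariant obstruction
theory with virtual tangent class $\xi_P=\an{\cO_X,\cO_X}-\an{\cU,\cU}$.
\end{prop}

\begin{proof}
Perfect complexes of rank one with trivialized determinant form a derived stack,
whose tangent complex is the trace-free part $R\Hom(I,I)_0[1]$
\cite{ToVa}, \cite[\S3]{STV}. Let $\mathcal N$ be its classical truncation. The
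dual of this complex maps to $\bL_{\mathcal N}$ with cone in degrees $\le-2$
\cite[Prop.~1.2]{STV}. For a family of pairs, $\det I$ is trivialized away from
the support of $F$. This support has codimension 2 in each fibre, so the
trivialization extends uniquely. We get a $T$-equivariant map
$\fP^c_{\be,n}\to\mathcal N$. It suffices to show that this map is \'etale, and
that $\Ext^i(I,I)_0=0$ for $i\notin\{0,1,2\}$. We use the triangles
\[
F[-1]\to I\to\cO_X,\qquad \mathcal I\to I\to Q[-1],
\quad\text{where }\mathcal I=\ker s .
\]

{\it Vanishing.} As $\mathcal I$ is torsion-free, $\Ext^{<0}(I,I)$ and
$\Ext^{<0}(I,I\ot K_X)$ vanish. By Serre duality it remains to show that
$\Hom(I,I\ot K_X)_0=0$. The first triangle gives an exact sequence
\[
\Hom(Q,F\ot K_X)\to\Hom(I,I\ot K_X)\to\Hom(I,K_X)=H^0(K_X).
\]
The left term vanishes by Lemma \ref{lempos}. The middle term is
$H^0(K_X)\op\Hom(I,I\ot K_X)_0$, so the claim follows by comparing dimensions.

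{\it \'Etaleness.} Let $U=X\setminus\operatorname{supp}F$. We claim that the
restriction
\begin{equation}
\label{eqres}
\Ext^i_X(I,\cO_X)\longrightarrow\Ext^i_U(I|_U,\cO_U)
\end{equation}
is bijective for $i\le0$ and injective for $i=1$. For $i\le0$ both sides are
$H^i(\cO_X)$, because $F$ has codimension 2. For $i=1$, Lemma \ref{lembound}(b)
gives $\Ext^2(Q,\cO_X)=H^1(Q\ot K_X)^*=0$. So $\Ext^1(I,\cO_X)$ injects into
$\Ext^1(\mathcal I,\cO_X)$. If an extension $0\to\cO_X\to E\to\mathcal I\to0$
splits on $U$, then the retraction $E|_U\to\cO_U$ extends to $X$ by Hartogs'
theorem. This proves the claim.

Let $A$ be an Artinian local $\C$-algebra, and $I_A$ a deformation of $I$ over
$A$ with trivialized determinant. A composition series of $A$ filters
$R\Hom(I_A,\cO_X\ot A)$ by copies of $R\Hom(I,\cO_X)$, and similarly on $U$. So
the claim about \eqref{eqres} also holds for $I_A$, and
$\Ext^{<0}(I_A,\cO_X\ot A)=0$.

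On $U$ the complex $I_A$ is a line bundle, so the trivialization of its
determinant is an isomorphism $I_A|_U\to\cO_U\ot A$. By the previous paragraph
this extends to a map $I_A\to\cO_X\ot A$, uniquely up to a contractible choice.
Its cone $F_A$ has derived restriction $F$ to $X$, so is an $A$-flat sheaf. Thus
$\cO_X\ot A\to F_A$ is a deformation of $(F,s)$. By the uniqueness, this
construction is inverse to $(F_A,s_A)\mapsto I_A$. The two deformation groupoids
are therefore equivalent for every $A$, and the map is \'etale.
\end{proof}

\begin{dfn}
\label{dfnZ}
For $c\in\frac1a\Z$ with $c\ge C$, write
$[P^{c\pm}_{\be,n}]_\virt=[P^{c\pm}_{\be,n},\xi_P]$. Pushing forward to $\M$,
define
\[
Z_\be(c)=\sum\nolimits_n[P^{c+}_{\be,n}]_\virt\in\cH_\be .
\]
The sum is finite by Lemma \ref{lembound}(b). The obstruction theory of
\cite{PaTh1} also has virtual tangent class $\xi_P$. So by Lemma
\ref{lembound}(c) and Siebert's formula, the $n^{\rm th}$ component of
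$Z_\be(c)$ is $[P_n(X,\be)]_\virt$ for $c\gg0$.

For $\ga$ superpositive and $\ell\in\frac1a\Z$ with $\ell\ge C$, put
$J_{\ga,\ell}=P^{\ell+}_{\ga,\ell d_\ga}$, taken to be empty if
$\ell d_\ga\notin\Z$. Its points are {\it Joyce--Song pairs\/} $(E,t)$: the
sheaf $E$ is semistable of slope $\ell$, and $\Coker t$ has no quotient of slope
$\ell$. Let $\cE$ be the universal sheaf. On this scheme we use a different
virtual class,
\[
[J_{\ga,\ell}]_\virt=[J_{\ga,\ell},\xi_J],\qquad
\xi_J=\an{\cO_X,\cE}-\an{\cE,\cE}.
\]
\end{dfn}

This too comes from a perfect obstruction theory. Indeed
$\Ext^3(E,E)=\Hom(E,E\ot K_X)^*=0$, by Lemma \ref{lempos} for $(E,0)$. So the
derived stack of such sheaves is quasi-smooth, and $J_{\ga,\ell}$ is the
truncation of an open subset of the vector bundle $R\Gamma(E)$ over it.
Siebert's formula and the product formula \cite[Prop.~5.7]{BeFa} give
\begin{equation}
\label{eqprod}
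[P^{c+}_{\be,n}\times J_{\ga,\ell},\xi_P+\xi_J]
=[P^{c+}_{\be,n}]_\virt\times[J_{\ga,\ell}]_\virt .
\end{equation}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}
\label{s3}

Let $\be$ be superpositive, and take $D\ge d_\be$.

\subsection{Pairs with a second section}
\label{s31}

Fix $n\in\Z$ and $c\in\frac1a\Z$ with $c>C$, and write $\fP=\fP^c_{\be,n}$. For
$m\ge2C$, the spaces $H^0(F\ot L^m)$ form a vector bundle $V$ on $\fP$, of rank
$\nu=n+md_\be$. Points of its total space are triples $(F,s,t)$ with
$t:L^{-m}\to F$, and $\C^*$ acts by scaling $t$. In this total space define
\begin{align*}
W^-&=\{F\text{ has no subsheaf of slope }c\},\\
W^+&=\{\Coker(s,t)\text{ has no quotient of slope }c\}.
\end{align*}
Thus $W^-$ is just the total space of $V$ over $P^{c-}_{\be,n}$.

\begin{prop}
\label{propW}
{\bf(a)} The $W^\pm$ are open, and are $\bT$-schemes. They have projective
equivariant maps $\pi^\pm$ to a $\bT$-scheme $W^0$ whose $\C^*$-fixed locus is
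projective.

\smallskip\noindent{\bf(b)} The maps $\pi^+$ and\/ $\pi^-$ have the same domain,
and agree, over the complement of a closed invariant subset\/
$\Sigma\subset W^0$. Moreover $\nu-\dim\Sigma\to\infty$ as $m\to\infty$.

\smallskip\noindent{\bf(c)} With\/ $\ga$ running over the factors of\/ $\be,$
\[
(W^+)^{\C^*}=P^{c+}_{\be,n}\ \amalg\
\coprod\nolimits_\ga P^{c+}_{\be-\ga,\,n-cd_\ga}\times J_{\ga,c+m}.
\]
On the piece indexed by $\ga,$ the universal complex restricts to
$\cU\op(\cE\ot L^{-m}\ot\zeta^{-1})$.
\end{prop}

\begin{proof}
(a) Write $\fP=[R/\Gamma]$ as in Theorem \ref{thmGIT}, and let $\tilde R$ be the
total space of $V$ over $R$. It is affine over $S$, so it has a good quotient
$\rho:\tilde R\to W^0$. Here $W^0$ is an affine cone over $S$, graded by degree
in $t$, and its fixed locus is $S$.

We apply the Hilbert--Mumford criterion over affine open subsets of $S$. In the
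form proved in \cite{GHH}, it says that a point is stable (respectively
semistable) for a linearized line bundle if and only if each nontrivial
one-parameter subgroup under which it has a limit has positive (respectively
nonnegative) weight there.

By the Rees construction, one-parameter subgroups under which $(F,s,t)$ has a
limit correspond to finite filtrations $\cdots\supset F^i\supset F^{i+1}\supset
\cdots$ of $F$, such that $s$ and $t$ factor through $F^0$ and the associated
graded pair is $c$-semistable. For $i\ne0$ each nonzero $F^i/F^{i+1}$ is then
semistable of slope $c$. Up to a global choice of sign, the weight of $\det V$ is
\[
w=(c+m)\sum\nolimits_i i\,d_{F^i/F^{i+1}} .
\]
At a point of $W^+$ we must have $F^0=F$, so $w>0$ for every nontrivial
filtration. At a point of $W^-$ we must have $F^1=0$, so $w<0$.

Conversely, outside $W^+$ there is a quotient $F/F^0$ of $\Coker(s,t)$ of slope
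$c$. Outside $W^-$ there is a subsheaf $F^1$ of slope $c$. Each gives a two-step
filtration, whose graded pair is $c$-semistable because $\chi_c$ is additive.
These have $w<0$ and $w>0$ respectively.

So $W^\pm$ is both the stable and the semistable locus for $(\det V)^{\pm1}$.
The stabilizer of a stable point is finite. It is also open in the affine space
$1+\Hom(\Coker(s,t),F)$, so it is trivial. Hence $W^\pm$ equals the GIT
quotient, which is projective over $W^0$.

(b) Let $\Sigma$ be the image under $\rho$ of the complement of $W^+\cap W^-$.
It is closed since $\rho$ is a good quotient, and the first assertion is clear.
A point and its limit have the same image under $\rho$. So by the two-step
filtrations above, each point of $\Sigma$ is the image of a triple
$(F',s,t)\op(E,0,0)$, where $(F',s)$ is $c$-semistable and $E\ne0$ is semistable
of slope $c$. The possible $(F',s)$ and $E$ are parametrized by a scheme of
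finite type which does not depend on $m$. Over it, $t$ ranges over a vector
bundle of rank $\nu-(c+m)d_E\le\nu-m$. So $\dim\Sigma\le\nu-m+{\rm const}$.

(c) Over the fixed subscheme the universal sheaf splits into weight spaces, with
$s$ in weight $0$ and $t$ in weight $-1$. A summand of nonzero weight is both a
subsheaf of $F$ and a quotient of $Q$, so it is zero or semistable of slope $c$.
If its weight is not $-1$, it is a quotient of $\Coker(s,t)$, so it vanishes.
Thus $F=F'\op(E\ot L^{-m})$, and $\Coker(s,t)$ splits accordingly. The condition
defining $W^+$ says exactly that $(F',s)$ lies in some $P^{c+}_{\be-\ga,n-cd_\ga}$,
and that $E=0$ or $(E,t)\in J_{\ga,c+m}$. Conversely, every family of such direct
sums is fixed.
\end{proof}

\subsection{An identity relating the two sides of a wall}
\label{s32}

\begin{dfn}
\label{dfnPhi}
Let $\ga$ be a factor of $\be$, let $J=J_{\ga,\ell}$, and let $m\ge0$. Put
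$\kappa=1-K_X$ in K-theory, and define on $\M\times J$ the class
\[
\Theta_m=\an{\cE,\kappa L^m\,\cU}-\an{\cO_X,L^m(\cU+\cO_X)}.
\]
Let $\phi_m:\M\times J\times\bP^\infty\to\M$ classify
$\cU\op(\cE\ot L^{-m}\ot\cO(-1))$. Define a linear map
$\Phi_{\ga,\ell,m}:\cH_{\be-\ga}\to\cH_\be$ by
\[
\Phi_{\ga,\ell,m}(y)=(-1)^{\ell d_\ga}\sum\nolimits_{i,j}(\phi_m)_*
\Bigl(\bigl(c_i(\Theta_m)\cap(y\times[J]_\virt)\bigr)\times[\bP^j]\Bigr),
\]
where we keep only the finitely many terms of degree $2c_1(X)\cdot\be$. If $J$
is empty we set $\Phi_{\ga,\ell,m}=0$.
\end{dfn}

\begin{thm}
\label{thmwall}
Let\/ $c\in\frac1a\Z$ with\/ $c>C$. For all sufficiently large $m,$ depending
on $c,$
\begin{equation}
\label{eqwall}
Z_\be(c-\tfrac1a)-Z_\be(c)
=\sum_{\ga\text{ a factor of }\be}\Phi_{\ga,c+m,m}\bigl(Z_{\be-\ga}(c)\bigr).
\end{equation}
\end{thm}

\begin{proof}
Only finitely many $n$ occur, so we may fix $n$ and use \S\ref{s31}. Take $m$ so
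large that $\dim\Sigma+b<\nu$. It is enough to prove \eqref{eqwall} after
pairing with an arbitrary class $\alpha\in H^{2c_1(X)\cdot\be+2b}(\M_B)$.

The maps $W^\pm\to\fP\to\M$ are $\C^*$-invariant, so $\alpha$ pulls back to an
equivariant class on $W^\pm_B$. Put $\xi=\xi_P+V\zeta$, and consider the classes
\[
\pi^\pm_*\bigl(\alpha\cap[W^\pm,\xi]\bigr)\in H_{2\nu}^{{\rm BM},\C^*}(W^0_B).
\]
They agree away from $\Sigma_B$. So their difference comes from
$H^{{\rm BM},\C^*}_{2\nu}(\Sigma_B)$, which is zero as $\dim\Sigma_B<\nu$.
Hence {\it the two classes are equal}.

After inverting $z$, the equivariant Borel--Moore homology of $W_B^0$ is that of
its fixed locus $S_B$. As $S_B$ is projective, we can integrate both classes.
We compute the integrals by Propositions \ref{proploc} and \ref{propobs}, and
then set $z=1$.

The fixed locus of $W^-$ is $P^{c-}_{\be,n}$, with $\xi^{\rm mov}=V\zeta$. As
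the degree of $\alpha$ is the virtual dimension, it contributes
$\alpha\cdot[P^{c-}_{\be,n}]_\virt$. In the same way the piece $P^{c+}_{\be,n}$
of $(W^+)^{\C^*}$ contributes $\alpha\cdot[P^{c+}_{\be,n}]_\virt$. Since
$P^{c-}_{\be,n}=P^{(c-1/a)+}_{\be,n}$, the difference of these two numbers gives
the left hand side of \eqref{eqwall}.

On the piece indexed by $\ga$, Proposition \ref{propW}(c) gives
$\xi^{\rm fix}=\xi_P+\xi_J$ and
\[
\xi^{\rm mov}=\an{\cO_X,L^m(\cU+\cO_X)}\zeta-\an{\cE,L^m\cU}\zeta
-\an{L^m\cU,\cE}\zeta^{-1}.
\]
The class $\an{L^m\cU,\cE}$ has rank $-cd_\ga$, and its dual is
$-\an{\cE,K_XL^m\cU}$. Dualizing multiplies an Euler class by $(-1)^{\rank}$,
and $d_\ga$ is even. Therefore
\[
1/e(\xi^{\rm mov})=(-1)^{(c+m)d_\ga}\,e(\Theta_m\zeta),
\]
and $e(\Theta_m\zeta)$ becomes the total Chern class $c(\Theta_m)$ at $z=1$.
Identifying $B\C^*$ with $\bP^\infty$, the restriction of $\alpha$ is
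$\phi_m^*\alpha$, and setting $z=1$ in it means pairing with $\sum_j[\bP^j]$. By
\eqref{eqprod}, this piece contributes
$\alpha\cdot\Phi_{\ga,c+m,m}([P^{c+}_{\be-\ga,n-cd_\ga}]_\virt)$.
\end{proof}

\subsection{Dependence of $\Phi_{\ga,\ell,m}$ on $m$}
\label{s33}

We will vary $c$ while keeping $\ell=c+m$ fixed. One value of $\ell$ serves only
finitely many walls, so it matters that the degree bound below does not depend
on~$\ell$.

\begin{prop}
\label{proppoly}
There is an integer $k,$ independent of\/ $\ell,$ and there are
$\Q[p^{\pm1}]$-linear maps $A_{ij}^{\ga,\ell}:\cH_{\be-\ga}\to\cH_\be,$ such that
\[
\Phi_{\ga,\ell,m}=p^{-md_\ga}\sum_{0\le i,j\le k}m^iA_{ij}^{\ga,\ell}\,\sn^j
\qquad\text{for all }m\ge0 .
\]
\end{prop}

\begin{proof}
Write $\M'=\M_{1,\be-\ga,0}$, and let $y\in h_{2c_1(X)\cdot(\be-\ga)}(\M')$. We
must show that $p^{md_\ga-n}\Phi_{\ga,\ell,m}(p^ny)$ is a polynomial in $(m,n)$
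of bounded degree. Here `bounded' means independently of $\ell$ and $y$.

Let $\Theta_{m,n}$ on $\M'\times J$ be the pullback of $\Theta_m$ under
translation by $n\cO_x$. Let $g:J\times\bP^\infty\to\M$ classify
$\cE\ot\cO(-1)$, and let $u$ be as in Lemma \ref{lemunip}. Since
$\cO_x\ot L\cong\cO_x$ equivariantly, the projection formula shows that our
expression is the part of degree $2c_1(X)\cdot\be$ of
\[
(-1)^{\ell d_\ga}\,{\op}_*\,u_*^m\,(1\times g)_*
\Bigl(\bigl(c(\Theta_{m,n})\cap(y\times[J]_\virt)\bigr)
\times\textstyle\sum_j[\bP^j]\Bigr).
\]
In this degree $u_*^m=\sum_i\binom mi(u_*-1)^i$ is a polynomial in $m$ of
bounded degree, by Lemma \ref{lemunip}. It remains to treat
$c(\Theta_{m,n})\cap(y\times[J]_\virt)$.

Put $\lambda=L-1$. It has rank zero, so $\lambda^{b+4}=0$ in the K-theory of the
$(b+3)$-fold $X_B$. Hence
\begin{equation}
\label{eqTheta}
\begin{split}
\Theta_{m,n}=\Theta_0&+n\bigl(\an{\cE,\kappa\,\cO_x}-1\bigr)\\
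&+\sum_{i=1}^{b+3}\binom mi\Bigl(\an{\cE,\kappa\lambda^i\,\cU}
-\an{\cO_X,\lambda^i(\cU+\cO_X)}\Bigr).
\end{split}
\end{equation}

We claim that $J_B$ is covered by a bounded number of open sets, over each of
which $\an{\cE,\kappa\,\cO_x}$ and the $\an{\cE,\kappa\lambda^i\,\cU}$ for
$i\ge1$ all vanish. First cover $B$ by finitely many open sets which trivialize
the $T$-torsor. Over these we may ignore $T$, and then $\kappa\,\cO_x=0$.

Next, given a 1-dimensional sheaf $E$, choose a divisor $H\in|L|$ meeting its
support in a finite set, and an open neighbourhood $X'$ of this set on which
$K_X$ is trivial. The condition $H\cap\operatorname{supp}E\subset X'$ is open in
families. Where it holds, $\cE^\vee\ot^{\mathbf L}\cO_H$ is supported in $X'$,
so is isomorphic to its twist by $K_X$. As $\lambda=[L|_H]$, this gives
$\cE^\vee\kappa\lambda=0$ there. Finitely many choices of $(H,X')$ cover the
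bounded family of semistable sheaves with cycle class $\ga$ and slope in
$[0,1)$. Twisting by $L$ does not change supports, so the same choices cover
$J_{\ga,\ell}$ for every $\ell$. This proves the claim.

Let $\mathfrak a\subset H^{\rm even}((\M'\times J)_B)$ be the ideal generated by
the classes which vanish over all these open sets, and by the classes of
positive even degree pulled back from $\M'_B$. A product of boundedly many
classes of the first kind is zero, by $(*)$. A product of more than
$c_1(X)\cdot(\be-\ga)+b$ classes of the second kind kills $y$. So a bounded
power of $\mathfrak a$ kills $y\times[J]_\virt$. By \eqref{eqTheta},
\[
c(\Theta_{m,n})=c(\Theta_0)\,(1+e_0)^n\prod\nolimits_{i=1}^{b+3}
(1+e_i)^{\binom mi},
\]
where all homogeneous parts of the $e_i$ lie in $\mathfrak a$. The binomial
theorem completes the proof.
\end{proof}

\subsection{Dependence of $Z_\be(c)$ on $c$}
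\label{s34}

On functions of $c$ with values in $\cH_\be$, let $\sigma$ be the shift
$(\sigma Z)(c)=Z(c+1)$. It commutes with $p$. Put
$f_\be=\prod_{e=1}^{d_\be}(\sigma-p^e)$.

\begin{prop}
\label{proprec}
If\/ $\be$ is zero or superpositive, with\/ $d_\be\le D,$ then
$(\sigma-1)f_\be^kZ_\be=0$ for some $k$.
\end{prop}

\begin{proof}
We use induction on $d_\be$. The function $Z_0$ is constant, so let $\be\ne0$.
We need two remarks on recurrences.
\begin{itemize}
\item[(i)] Let $g$ be a polynomial in $\sigma,p$. Its commutators with $\sn$ and
with multiplication by $c$ are again polynomials in $\sigma,p$. So $g^kZ=0$
implies $g^{k+1}(\sn Z)=g^{k+1}(cZ)=0$.
\item[(ii)] For functions of $c\in\ell+\Z$ we have
$(\sigma-p^{e+d})\circ p^{(c-\ell)d}=p^{(c+1-\ell)d}\circ(\sigma-p^e)$.
\end{itemize}
Fix $\ell$. For $c\in\ell+\Z$ with $c>C$, define
\[
\Delta_\ell(c)=\sum_{\ga\text{ a factor of }\be}p^{(c-\ell)d_\ga}\sum_{i,j}
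(\ell-c)^iA_{ij}^{\ga,\ell}\,\sn^jZ_{\be-\ga}(c).
\]
By induction and (i), the inner sum is killed by a power of
$\prod_{e=0}^{d_\be-d_\ga}(\sigma-p^e)$. By (ii), the term indexed by $\ga$ is
killed by the same power of $\prod_{e=d_\ga}^{d_\be}(\sigma-p^e)$, which divides
$f_\be$ as $d_\ga\ge1$. Thus $f_\be^k\Delta_\ell=0$. Here $k$ is independent of
$\ell$, since the range of $i,j$ is.

Put $\Delta(c)=Z_\be(c-\frac1a)-Z_\be(c)$, and fix $c\in\frac1a\Z$ with $c>C$.
The value $(f_\be^k\Delta)(c)$ involves $\Delta$ only at
$c,c+1,\ldots,c+kd_\be$. By Theorem \ref{thmwall} and Proposition
\ref{proppoly}, we have $\Delta=\Delta_\ell$ at all these points once
$\ell\in c+\Z$ is large enough. So $f_\be^k\Delta=0$. Finally,
$Z_\be(c+1)-Z_\be(c)=-\sum_{i=1}^a\Delta(c+\frac ia)$ for $c\ge C$, and the
proposition follows.
\end{proof}

\subsection{Conclusion of the proofs}
\label{s35}

By Proposition \ref{proprec}, $(f_\be^kZ_\be)(c)$ is the same element of
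$\cH_\be$ for all integers $c\ge C$. Like any element of $\cH_\be$, it has
finitely many nonzero components. Let $c\to\infty$ in each component. By
Definition \ref{dfnZ}, this element equals
$\prod_{e=1}^{d_\be}(1-p^e)^k\sum_n[P_n(X,\be)]_\virt$. Each $1-p^e$ divides
$1-p^a$, so after increasing $k$,
\begin{equation}
\label{eqfinal}
(1-p^a)^k\sum\nolimits_n[P_n(X,\be)]_\virt
\quad\text{has finitely many nonzero components.}
\end{equation}
Equivalently, with $y_n=p^{-n}[P_n(X,\be)]_\virt\in h_*(\M_{1,\be,0})$, the
series $(1-q^a)^k\sum_ny_nq^n$ is a Laurent polynomial.

\begin{proof}[Proof of Theorem\/ {\rm\ref{thmB}}]
Part (a) is the case in which $G$ is trivial. For (b), choose $B$ as in Lemma
\ref{lemB}. The class $p_G-p\in h_0(\M)$ vanishes over each contractible open
subset of $B$, so it is nilpotent by $(*)$. Hence some power $(1-p_G^a)^{k'}$ is
a multiple of $(1-p^a)^k$ in $h_0(\M)$. So \eqref{eqfinal} holds with $p_G,k'$
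in place of $p,k$. By Lemma \ref{lemB} it then holds in $H_*^{G,\le N}(\M)$.
That is, $(1-q^a)^{k'}$ times the series in (b) is a Laurent polynomial.
\end{proof}

\begin{proof}[Proof of Theorem\/ {\rm\ref{thmA}}]
It suffices to treat $PT_\be^G(\tau,q)$ with $\tau$ homogeneous. Its
coefficients lie in a single group $H^N_G(*)$, which injects into $H^N(B)$ for
suitable $B$, by Lemma~\ref{lemB}.

First let $\be\in A_1^\alg(X)$. By \eqref{eqfinal}, for $n\gg0$ the class $y_n$
is a polynomial in $n$ on each residue class modulo $a$. Each descendent
$\tau_i(\eta)$ is pulled back from the class $\int_X\eta\cup\ch_{i+2}(\cU)$ on
$\M_B$. Translation by $n\cO_x$ changes this class by $n$ times an element of
$H^*(B)$. So the coefficient of $q^n$ in $PT^G_\be(\tau,q)$ is the pairing of
$y_n$ with a polynomial in $n$. It is therefore also a polynomial on each
residue class for $n\gg0$, and it vanishes for $n\ll0$. Thus $PT^G_\be(\tau,q)$
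is a Laurent polynomial divided by a power of $1-q^a$.

If $\be\in H_2(X,\Z)$ is superpositive, its series is the sum of the series of
the finitely many effective classes in $A_1^\alg(X)$ which map to $\be$. Each of
these is superpositive, so the result follows.
\end{proof}

\end{document}
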